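\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Scattering for the Klein-Gordon-Hartree equation]
{A Short Proof of Scattering for the Defocusing Energy-critical
Klein-Gordon-Hartree Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Q. Miao and J. Zheng that
finite energy solutions of $u_{tt}-\Delta u+u+(|x|^{-4}\ast|u|^2)u=0$
in dimension $d\geq5$ are global and scatter. The classical Morawetz
estimate shows that a critical Besov norm decays in time average. The
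dispersive estimate bounds this norm by the one-sided maximal function
of its own square, and a rising sun argument then gives decay at all
times. The proof uses no concentration compactness, induction on
energy or perturbation theory, and no result on the massless equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\ddot u-\Delta u+u+f(u)=0,\qquad (t,x)\in\R\times\R^d,\quad d\geq5,\\
(u,\dot u)(0)=(u_0,u_1)\in\cH:=H^1(\R^d)\times L^2(\R^d),
\end{cases}
\end{equation}
for a real-valued function $u$, with $f(u)=(V*u^2)u$ and
$V(x)=|x|^{-4}$. The nonlinearity is defocusing, and it is critical
for the conserved energy
\begin{equation}\label{energy}
E=\int_{\R^d}e(t,x)\,dx,\qquad
e=\tfrac12\big(\dot u^2+|\nabla u|^2+u^2\big)+\tfrac14(V*u^2)u^2.
\end{equation}

For the subcritical potentials $|x|^{-\gamma}$, $2<\gamma<\min(d,4)$,
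energy scattering is due to Mochizuki \cite{Mo} for small data and to
C. Miao and Zheng \cite{CMZ} for large data. The critical problem
\eqref{eq} was solved by Q. Miao and Zheng \cite{MZ}, whose proof is
the only earlier one that we know. It follows the method of Kenig and
Merle \cite{KM}. Linear and nonlinear profile decompositions and a
perturbation lemma produce a minimal non-scattering solution, which is
ruled out by a virial argument of Pausader \cite{Pa}. To exclude
profiles of vanishing scale, that proof also needs the scattering
theorem of C. Miao, Zhang and Zheng \cite{MZZ} for the massless
equation, which rests on a second concentration compactness argument.

For the Klein-Gordon equation with a local nonlinearity, Morawetz and
Strauss \cite{MS} introduced a more direct scheme. The Morawetz
estimate \cite{Mor} and the finite speed of propagation make the
solution small on long time intervals, and Duhamel's formula
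propagates the smallness. Brenner \cite{Br} and Ginibre and Velo
\cite{GV} carried this out in the energy space for subcritical powers.
The critical power was treated by other means: by induction on energy
in Nakanishi \cite{Na1}, and by concentration compactness in Ibrahim,
Masmoudi and Nakanishi \cite{IMN}. Induction on energy is also the
method of Miao, Xu and Zhao \cite{MXZ} for the Schr\"odinger
counterpart of \eqref{eq}.

We show that the scheme of Morawetz and Strauss can be made to work
for \eqref{eq}, and that it excludes finite time blow-up as well.
There are two obstacles. The first is that $f$ is nonlocal, so the
usual energy inequality on light cones is not available. It turns out
to be enough that the total energy flux is bounded. The second is
criticality. Each frequency $N$ has its own time scale $1/N$, and no
negative power of $N$ is gained in Duhamel's formula. We therefore
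need a time at which the backward averages of the solution are small
on all scales at once. The rising sun argument of F. Riesz \cite{Ri}
supplies such a time.

We use the same notion of solution as \cite{MZ}. Put
$\omega=(1-\Delta)^{1/2}$ and
\[
K(t)=\frac{\sin(t\omega)}{\omega},\qquad
V_0(t)=\begin{pmatrix}\dot K(t)&K(t)\\ \ddot K(t)&\dot K(t)\end{pmatrix},
\]
so that $V_0$ is the unitary group of the free equation on $\cH$.

\begin{definition}[solution]\label{def}
Let $q_0=\frac{2(d+1)}{d-1}$ and $W(J)=L^{q_0}(J;B^{1/2}_{q_0,2})$. A
strong solution of \eqref{eq} on an interval $I\ni0$ is a function $u$
such that $(u,\dot u)\in C(I;\cH)$, $u\in W(J)$ for all compact
$J\subset I$, and
\begin{equation}\label{duhamel}
\binom{u(t)}{\dot u(t)}=V_0(t)\binom{u_0}{u_1}
-\int_0^tV_0(t-s)\binom{0}{f(u(s))}\,ds,\qquad t\in I.
\end{equation}
\end{definition}

The result to be proved is the main theorem of \cite{MZ}.

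\begin{theorem}\label{main}
Let $d\geq5$ and $(u_0,u_1)\in\cH$. Then \eqref{eq} has a unique
global strong solution $u$. Moreover, there are solutions $v_\pm$ of
$\ddot v-\Delta v+v=0$ with data in $\cH$ such that
\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}
\big\|(u,\dot u)(t)-(v_\pm,\dot v_\pm)(t)\big\|_{\cH}=0.
\end{equation}
\end{theorem}

Here is an outline of the proof. Let $[0,T)$ be the forward lifespan
of $u$. Let $u^*=0$ if $T=\infty$, and let $u^*$ be the $L^2$ limit of
$u(t)$ at $T$ otherwise. We follow the single quantity
\[
b(t)=\|u(t)-u^*\|_{B^{-1/3}_{r,\infty}},\qquad r=\frac{6d}{3d-8}.
\]
The Morawetz estimate shows that $b$ tends to zero in time average as
$t\to T$. The dispersive estimate gives, for any fixed $T_1<T$,
\begin{equation}\label{key}
b(t)\leq C\sup_{T_1\leq s<t}\frac1{t-s}\int_s^tb(t')^2\,dt'+o(1)
\qquad\text{as }t\to T.
\end{equation}
These two facts force $b(t)\to0$, and the Strichartz estimate then
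finishes the proof. Apart from textbook inequalities, the only results
we quote are the dispersive and Strichartz estimates for the free
equation.

Several ingredients besides the scheme of \cite{MS} are borrowed. The
Morawetz estimate for this nonlinearity and the space $L^3_tL^r_x$
both appear in \cite{MZZ}. The idea of exploiting the angular term of
the Morawetz estimate through an inequality on spheres is Nakanishi's
\cite{Na2}, and is also used in \cite{MZZ}. The passage from
non-concentration to Strichartz bounds follows Shatah and Struwe
\cite{SS} and Bahouri and Shatah \cite{BS}. Tao \cite{Tao2} used
Duhamel's formula and dispersion in place of induction on energy for
the radial energy-critical Schr\"odinger equation. For
energy-subcritical problems, see the related proofs of Dodson and
Murphy \cite{DM}. What we believe to be new is the use of \eqref{key}
and the rising sun argument to reach a critical problem without
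symmetry.

\begin{remark}
Our proof shows that $\|u\|_{W(\R)}<\infty$ for every solution. The
argument of \cite{MZ} also bounds this norm by an unspecified function
of $E$. That uniformity is not part of the statement of their theorem,
and we do not claim it.
\end{remark}

Section 2 contains the local theory and a nonlinear estimate at fixed
time. In Section 3 we prove the local energy and Morawetz estimates.
Section 4 establishes the decay of $b$ in time average. In Section 5
we show that $b(t)\to0$ and deduce Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'$ for the dual
exponent, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product.
Define $p(\theta)$ by $\frac1{p(\theta)}=\frac12-\frac\theta d$. Thus
\[
p(0)=2,\qquad p(1)=2^*=\frac{2d}{d-2},\qquad
p(\tfrac43)=r=\frac{6d}{3d-8}.
\]
Suppose that $\theta_1,\dots,\theta_4\in[0,\frac43]$, that at most one
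of them is zero, and that $\gamma=\sum\theta_i<d$. The
Hardy-Littlewood-Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
\iint\frac{|g_1g_2(x)|\,|g_3g_4(y)|}{|x-y|^\gamma}\,dx\,dy
\lesssim\prod_{i=1}^4\|g_i\|_{p(\theta_i)}.
\end{equation}

Fix a smooth radial function $0\leq\chi\leq1$ with $\chi(\xi)=1$ for
$|\xi|\leq1$ and $\chi(\xi)=0$ for $|\xi|\geq2$. The letters $N,L$
range over $\{1,2,4,\dots\}$. With $D=-i\nabla$, let $P_1=\chi(D)$ and
$P_N=\chi(D/N)-\chi(2D/N)$ for $N\geq2$. The norm of $B^s_{p,q}$ is
the $\ell^q$ norm of the sequence $N^s\|P_Ng\|_p$. We set
\[
[g]_N=N^{-1/3}\|P_Ng\|_r,\qquad \|g\|_X=\sup_N\,[g]_N,\qquad
\|g\|_Y=\sup_NN^{1/6}\|P_Ng\|_r.
\]
By Bernstein's inequality,
\begin{equation}\label{bern}
[g]_N\lesssim N\|P_Ng\|_2\lesssim\|g\|_{H^1},
\end{equation}
and $[g]_N\to0$ as $N\to\infty$ if $g\in H^1$. Summing
$\|P_Ng\|_r\leq\min(N^{1/3}\|g\|_X,N^{-1/6}\|g\|_Y)$ over $N$ gives
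\begin{equation}\label{interp}
\|g\|_r^3\lesssim\|g\|_X\|g\|_Y^2.
\end{equation}

\subsection{Strichartz estimate and local theory}
We quote the following classical linear estimates, for $d\geq5$.

\begin{lemma}[\cite{Br,GV,KT}]\label{linear}
Let $2\leq p<\infty$ and $\sigma=\frac12-\frac1p$. Then
\[
\|e^{it\omega}P_Ng\|_p\lesssim
N^{2d\sigma}(1+N|t|)^{-(d-1)\sigma}\|P_Ng\|_{p'}.
\]
If moreover $2\leq q\leq\infty$, $\frac2q\leq(d-1)\sigma$ and
$s=1+\frac1q-d\sigma$, then solutions of $\ddot w-\Delta w+w=F$ on an
interval $I\ni t_0$ satisfy, uniformly in $I$,
\[
\|(w,\dot w)\|_{L^\infty(I;\cH)}+\|w\|_{L^q(I;B^s_{p,2})}
\lesssim\|(w,\dot w)(t_0)\|_{\cH}+\|F\|_{L^1(I;L^2)}.
\]
\end{lemma}

For $p=r$ the rate of decay is
$\alpha=\frac{4(d-1)}{3d}\geq\frac{16}{15}>1$. Since $\omega^{-1}$
gains a factor $N^{-1}$ at frequency $N$, we get for $t\geq0$
\begin{equation}\label{disp}
[K(t)g]_N\lesssim k_N(t)\,N^{1/3}\|P_Ng\|_{r'},\qquad
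k_N(t)=\frac{N}{(1+Nt)^{\alpha}}.
\end{equation}
The kernel $k_N$ is decreasing, and its integral over $(0,\infty)$ is
$\frac1{\alpha-1}$ for every $N$. The choices
$(q,p,s)=(3,r,0)$, $(2,r,\frac16)$, $(q_0,q_0,\frac12)$ and the
embedding $B^0_{r,2}\subset L^r$ give
\begin{equation}\label{str}
\|w\|_{L^3(I;L^r)}+\|w\|_{L^2(I;Y)}+\|w\|_{W(I)}
\lesssim\|(w,\dot w)(t_0)\|_{\cH}+\|F\|_{L^1(I;L^2)}.
\end{equation}
Finally, \eqref{HLS} with $(\theta_i)=(\frac43,\frac43,\frac43,0)$ and
duality give
\begin{equation}\label{cubic}
\|f(g)-f(h)\|_2\lesssim(\|g\|_r+\|h\|_r)^2\|g-h\|_r.
\end{equation}

\begin{lemma}[Local theory]\label{local}
The problem \eqref{eq} has a unique maximal strong solution $u$, and
$u\in L^3(J;L^r)$ for each compact subinterval $J$ of its lifespan.
Let $[0,T)$ be the forward lifespan. If $u\in L^3([0,T);L^r)$, then
$T=\infty$ and \eqref{scatter} holds as $t\to+\infty$.
\end{lemma}

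\begin{proof}
We first note that $W(J)$ may be replaced by $L^3(J;L^r)$ in
Definition \ref{def}. Indeed, $q_0\leq3$ and
$B^{1/2}_{q_0,2}\subset L^{p(1+1/q_0)}$, so H\"older's inequality
gives
\[
\|g\|_r^3\leq\|g\|_{p(1+1/q_0)}^{q_0}\|g\|_{2^*}^{3-q_0}
\lesssim\|g\|_{B^{1/2}_{q_0,2}}^{q_0}\|g\|_{H^1}^{3-q_0}.
\]
Conversely, a solution of \eqref{duhamel} in $L^3(J;L^r)$ belongs to
$W(J)$ by \eqref{cubic} and \eqref{str}.

If $J\ni0$ is short, the free solution is small in $L^3(J;L^r)$. By
\eqref{str} and \eqref{cubic}, the Duhamel map is then a contraction
on a small ball of that space. The same estimates give uniqueness,
after we divide time into intervals on which two given solutions are
both small in $L^3L^r$.

If $u\in L^3([0,T);L^r)$, then $f(u)\in L^1([0,T);L^2)$. By
\eqref{duhamel}, $V_0(-t)(u,\dot u)(t)$ converges in $\cH$ as
$t\to T$. If $T$ were finite, we could continue $u$ beyond $T$. Hence
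$T=\infty$, and the convergence is \eqref{scatter}.
\end{proof}

\subsection{A nonlinear estimate at fixed time}
The next lemma says that the right side of \eqref{disp}, applied to
$f(g)$, is quadratic in $\|g\|_X$ on bounded subsets of $H^1$. To
handle $u^*$ we also record that frequencies far below $N$ matter
little. As with the frequency envelopes of \cite{Tao1}, put
\[
\beta_N(g)=\sup_L\,\min(1,L/N)^{1/6}\,[g]_L.
\]
Then $\beta_N$ is subadditive and $[g]_N\leq\beta_N(g)\leq\|g\|_X$.
If $g\in H^1$, then $\beta_N(g)\to0$ as $N\to\infty$, because
$[g]_L\to0$ as $L\to\infty$.

\begin{lemma}\label{quadratic}
For $g\in H^1$ and every $N$,
\[
N^{1/3}\|P_Nf(g)\|_{r'}\lesssim\|g\|_{H^1}\,\beta_N(g)^2.
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_N(g)$ and $g=g_{\rm lo}+g_{\rm hi}$, where
$g_{\rm lo}=\sum_{L\leq N/16}P_Lg$. This sum is empty if $N<16$.
Otherwise $f(g_{\rm lo})$ has Fourier support in $|\xi|\leq3N/8$. In
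both cases $P_Nf(g_{\rm lo})=0$. It therefore suffices to bound in
$L^{r'}$ the terms $(V*(g_1g_2))g_3$ in which $j\in\{1,2,3\}$ factors
equal $g_{\rm hi}$ and the others equal $g_{\rm lo}$.

For the low frequencies,
\[
\|g_{\rm lo}\|_r\leq\sum_{L\leq N}L^{1/3}(N/L)^{1/6}\beta
\lesssim N^{1/3}\beta.
\]
Let $\theta=\frac43(1-\frac1j)$. For $L>N/16$, H\"older's inequality
gives
\[
\|P_Lg\|_{p(\theta)}^j\leq\|P_Lg\|_2\|P_Lg\|_r^{j-1}
\lesssim L^{(j-4)/3}\|g\|_{H^1}\beta^{j-1}.
\]
The power of $L$ is negative. Taking $j$-th roots and summing, we get
\[
\|g_{\rm hi}\|_{p(\theta)}^j\lesssim N^{(j-4)/3}\|g\|_{H^1}\beta^{j-1}.
\]
Since $j\theta+(3-j)\frac43+\frac43=4$, duality and \eqref{HLS} yield
\[
\|(V*(g_1g_2))g_3\|_{r'}
\lesssim\|g_{\rm hi}\|_{p(\theta)}^j\|g_{\rm lo}\|_r^{3-j}
\lesssim N^{-1/3}\|g\|_{H^1}\beta^2.\qedhere
\]
\end{proof}

\section{Local energy and Morawetz estimates}

From now on $u$ is a fixed maximal solution with forward lifespan
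$[0,T)$, where $T\leq\infty$. Implicit constants may depend on $d$ and
on the initial energy $E$.

In the next two lemmas we may compute as if $u$ were smooth. To see
this, let $u^{(n)}=\chi(D/n)u$, which lies in every $H^k$. On a compact
interval $J\subset[0,T)$ we have $(u^{(n)},\dot u^{(n)})\to(u,\dot u)$
in $C(J;\cH)$ and $u^{(n)}\to u$ in $L^3(J;L^r)$. The function
$u^{(n)}$ solves the equation up to the error
$f(u^{(n)})-\chi(D/n)f(u)$, which tends to zero in $L^1(J;L^2)$ by
\eqref{cubic}. Both multipliers used below are bounded in
$L^\infty(J;L^2)$. So the error disappears from the time-integrated
estimates as $n\to\infty$.

\subsection{Local energy}

\begin{lemma}\label{flux}
Let $\phi\in C^1(\R^d)$ be bounded with bounded gradient. For
$s,t\in[0,T)$,
\[
\Big|\int\phi\,e(t)\,dx-\int\phi\,e(s)\,dx\Big|
\lesssim|t-s|\,\|\nabla\phi\|_\infty.
\]
In particular the energy is conserved, and
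$\|(u,\dot u)(t)\|_{\cH}^2\leq2E$.
\end{lemma}

\begin{proof}
Multiplying the equation by $\phi\dot u$ and using that $V$ is even,
we find
\[
\frac d{dt}\int\phi\,e\,dx=-\int\dot u\,\nabla u\cdot\nabla\phi\,dx
-\frac12\iint\frac{\phi(x)-\phi(y)}{|x-y|^4}\,(\dot uu)(x)\,u(y)^2\,dx\,dy.
\]
The choice $\phi=1$ gives conservation of energy. In general the last
kernel is at most $\|\nabla\phi\|_\infty|x-y|^{-3}$ in absolute value.
By \eqref{HLS} with $(\theta_i)=(0,1,1,1)$, the right side is bounded
by a constant times
\[
\|\nabla\phi\|_\infty\|\dot u\|_2\big(\|\nabla u\|_2+\|u\|_{2^*}^3\big)
\lesssim\|\nabla\phi\|_\infty.\qedhere
\]
\end{proof}

\subsection{Morawetz estimate}
For $z\in\R^d$, let $\nabla_z^\perp u$ be the component of $\nabla u$
orthogonal to $x-z$, and put
\[
m_z(t)=\int\Big(\frac{|\nabla_z^\perp u(t,x)|^2}{|x-z|}
+\frac{u(t,x)^2}{|x-z|^3}\Big)dx.
\]
The following is the estimate of \cite{Mor}, with the nonlinear term
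symmetrized as in \cite[Section 3]{MZZ}.

\begin{lemma}\label{morawetz}
For every $z\in\R^d$ we have $\int_0^Tm_z(t)\,dt\lesssim1$.
\end{lemma}

\begin{proof}
We may take $z=0$. The function $a(x)=(|x|^2+\epsilon^2)^{1/2}$ is
convex. It satisfies $|\nabla a|\leq1$, $0\leq\Delta a\leq d/|x|$,
$\nabla^2a(\nabla u,\nabla u)\geq|\nabla_0^\perp u|^2/a$, and
\[
-\Delta^2a=\frac{(d-1)(d-3)}{a^3}+\frac{6(d-3)\epsilon^2}{a^5}
+\frac{15\epsilon^4}{a^7}\geq\frac4{a^3}.
\]
The operator $\Gamma=\nabla a\cdot\nabla+\frac12\Delta a$ is
antisymmetric. By Hardy's inequality,
$\|\Gamma u\|_2\lesssim\|\nabla u\|_2$ uniformly in $\epsilon$.
Multiplying the equation by $\Gamma u$ gives
\[
-\frac d{dt}\langle\dot u,\Gamma u\rangle
=\int\Big(\nabla^2a(\nabla u,\nabla u)-\frac14(\Delta^2a)u^2\Big)dx
+\langle f(u),\Gamma u\rangle.
\]
In the last term we write
$u\,\Gamma u=\frac12\operatorname{div}(u^2\nabla a)$ and approximate
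$V$ by $(|x|^2+\kappa)^{-2}$. Integrating by parts and symmetrizing in
$x$ and $y$, we obtain
\[
\langle f(u),\Gamma u\rangle=\lim_{\kappa\downarrow0}\iint
\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{(|x-y|^2+\kappa)^3}
\,u(x)^2u(y)^2\,dx\,dy,
\]
which is nonnegative because $a$ is convex. Hence, for all $t<T$,
\[
\int_0^t\!\!\int\Big(\frac{|\nabla_0^\perp u|^2}{a}+\frac{u^2}{a^3}\Big)dx\,ds
\leq2\sup_{[0,t]}|\langle\dot u,\Gamma u\rangle|\lesssim1.
\]
Let $\epsilon\to0$ and $t\to T$.
\end{proof}

\subsection{Concentration}
We now relate the norm of $X$ to the two preceding estimates.

\begin{lemma}\label{bubble}
For each $\eta>0$ there are $R,c>0$, depending only on $\eta,E,d$,
with the following property. If $[u(t)]_N\geq\eta$, then there is
$y\in\R^d$ such that, with $\lambda=R/N$,
\begin{equation}\label{conc}
\int_{B(y,\lambda)}e(t)\,dx\geq c\qquad\text{and}\qquad
m_z(t)\geq\frac c{|y-z|+\lambda}\quad\text{for all }z\in\R^d.
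\end{equation}
\end{lemma}

\begin{proof}
We omit $t$ from the notation. Since $\|P_Nu\|_2\lesssim N^{-1}$ and
\[
\eta N^{1/3}\leq\|P_Nu\|_r\leq\|P_Nu\|_2^{2/r}\|P_Nu\|_\infty^{1-2/r},
\]
there is $y$ with $|P_Nu(y)|\gtrsim_\eta N^{d/2-1}$. The kernel of
$P_N$ is $N^d\psi(Nx)$, where $\psi$ is one of two fixed Schwartz
functions. By H\"older's inequality,
\[
|P_Nu(y)|\leq N^{d/2}\|\psi\|_2\|u\|_{L^2(B(y,R/N))}
+N^{d/2-1}\|\psi\|_{L^{(2^*)'}(|x|\geq R)}\|u\|_{2^*}.
\]
If $R$ is large, the last term is at most half of the left side. So
$B=B(y,\lambda)$ satisfies
\begin{equation}\label{mass}
\lambda^{-2}\int_Bu^2\,dx\gtrsim_\eta1.
\end{equation}
The potential energy alone gives
$\int_Be\geq\frac14(2\lambda)^{-4}(\int_Bu^2)^2\gtrsim_\eta1$, which
is the first assertion.

The second follows from \eqref{mass} and the inequality
\begin{equation}\label{twopoint}
\int\frac{u(x)^2}{|x-z|\,|x-y|^2}\,dx\lesssim m_z.
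\end{equation}
To prove \eqref{twopoint}, take $z=0$ and write $x=\rho\zeta$ and
$y=|y|\zeta_0$, with $\zeta,\zeta_0\in\mathbb S^{d-1}$. Then
$\rho|\zeta-\zeta_0|\leq|x-y|+\big||y|-\rho\big|\leq2|x-y|$. Hardy's
inequality in dimension $d-1\geq3$, applied after a cutoff in a chart
around $\zeta_0$, gives
\[
\int_{\mathbb S^{d-1}}\frac{h^2}{|\zeta-\zeta_0|^2}\,d\zeta
\lesssim\int_{\mathbb S^{d-1}}\big(|\nabla_\zeta h|^2+h^2\big)d\zeta.
\]
The constant is independent of $\zeta_0$ by rotation invariance. Take
$h(\zeta)=u(\rho\zeta)$, for which
$|\nabla_\zeta h|=\rho|\nabla_0^\perp u|$. Multiplying by $\rho^{d-4}$
and integrating in $\rho$ gives \eqref{twopoint}.
\end{proof}

\section{Decay in time average}

We treat finite and infinite $T$ together, by defining in each case a
function $u^*\in H^1$, a finite measure $\mu\geq0$, and intervals
$I_t$ of length $\tau(t)$.

\begin{itemize}
\item If $T=\infty$, let $u^*=0$, $\mu=e(0)\,dx$, $I_t=(0,t)$ and
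$\tau(t)=t$.
\item If $T<\infty$, let $u^*=\lim_{t\to T}u(t)$ in $L^2$, and let
$\mu$ be a weak-$*$ limit of $e(t_n)\,dx$ along some sequence
$t_n\to T$. Let $I_t=(t,T)$ and $\tau(t)=T-t$.
\end{itemize}
In the second case, the energy bound shows that $u^*$ exists, that
$\|u^*\|_{H^1}\lesssim1$, and that $\|u(t)-u^*\|_2\lesssim T-t$. Thus
\eqref{bern} gives
\begin{equation}\label{low}
[u(t)-u^*]_N\lesssim N(T-t)\qquad\text{if }T<\infty.
\end{equation}
In both cases, Lemma \ref{flux} with $\phi(x)=\chi((x-y)/\ell)$ gives
\begin{equation}\label{transport}
\int_{B(y,\ell)}e(t)\,dx\leq\mu\big(B(y,2\ell)\big)+C\,\frac{\tau(t)}\ell
\qquad\text{for all }y\in\R^d,\ \ell>0.
\end{equation}
We set
\[
b(t)=\|u(t)-u^*\|_X.
\]
By \eqref{bern}, this function is bounded and continuous on $[0,T)$.

\begin{proposition}\label{average}
We have
$\displaystyle\lim_{t\to T}\frac1{\tau(t)}\int_{I_t}b(s)^2\,ds=0$.
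\end{proposition}

\begin{proof}
Fix $\eta>0$, and let $R,c$ be given by Lemma \ref{bubble}. Let
\[
\Omega=\{t\in(t_\eta,T):b(t)>2\eta\},
\]
where $t_\eta<T$ is taken sufficiently close to $T$. We claim that
\begin{equation}\label{log}
\int_\Omega\frac{dt}{\tau(t)}<\infty.
\end{equation}

Let $t\in\Omega$, and choose $N$ with $[u(t)-u^*]_N>2\eta$. Then
\[
N\tau(t)\gtrsim_\eta1\qquad\text{and}\qquad[u(t)]_N\geq\eta.
\]
This is clear if $T=\infty$ and $t_\eta\geq1$. If $T<\infty$, the
first bound is \eqref{low}. It forces $N$ to be large, so that
$[u^*]_N\leq\eta$, and the second bound follows.

Lemma \ref{bubble} now gives $y$ and $\lambda$ satisfying
\eqref{conc}, with $\lambda\leq A\tau(t)$ for a constant $A$
independent of $t$. Enlarge $A$ so that $C/A\leq c/2$, where $C$ is
the constant in \eqref{transport}. Taking $\ell=A\tau(t)$ there, we
get
\begin{equation}\label{heavy}
\mu\big(B(y,2A\tau(t))\big)\geq c/2.
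\end{equation}

Next we find a finite set $Z$ such that, for $t$ close to $T$, every
$y$ satisfying \eqref{heavy} lies within $3A\tau(t)$ of a point of
$Z$. If $T=\infty$ we take $Z=\{0\}$, since $\mu(\{|x|>At\})<c/2$ for
large $t$. If $T<\infty$ we take $Z=\{z:\mu(\{z\})\geq c/2\}$. Every
sufficiently small ball of measure at least $c/2$ then meets $Z$.
Otherwise there would be such balls, disjoint from $Z$, with radii
tending to zero. Their centers are bounded because $\mu$ is finite. A
limit point of the centers would be an atom of $\mu|_{\R^d\setminus Z}$
of mass at least $c/2$, contrary to the definition of $Z$.

The second part of \eqref{conc} therefore gives
\[
\sum_{z\in Z}m_z(t)\geq\frac c{4A\tau(t)}\qquad\text{for all }t\in\Omega,
\]
and \eqref{log} follows from Lemma \ref{morawetz}.

The functions $s\mapsto\mathbf 1_{I_t}(s)/\tau(t)$ are bounded by
$1/\tau(s)$ and tend to zero pointwise as $t\to T$. By \eqref{log} and
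dominated convergence, $|I_t\cap\Omega|/\tau(t)\to0$. Clearly also
$|I_t\cap[0,t_\eta]|/\tau(t)\to0$. Since $b$ is bounded, the upper
limit of $\tau(t)^{-1}\int_{I_t}b^2$ is at most $4\eta^2$, and $\eta$
is arbitrary.
\end{proof}

\section{Pointwise decay and scattering}

We first prove \eqref{key}.

\begin{lemma}\label{maximal}
There is $C_0=C_0(E,d)$ with the following property. Fix
$T_1\in[0,T)$, and for $t\in(T_1,T)$ put
\[
\cM(t)=\sup_{T_1\leq s<t}\frac1{t-s}\int_s^tb(t')^2\,dt'.
\]
Then $b(t)\leq C_0\cM(t)+o(1)$ as $t\to T$.
\end{lemma}

\begin{proof}
Let $v(t)=\dot K(t)u_0+K(t)u_1$. By \eqref{duhamel}, \eqref{disp} and
Lemma \ref{quadratic},
\[
[u(t)]_N\leq[v(t)]_N+C\int_0^tk_N(t-s)\,\beta_N(u(s))^2\,ds,
\]
and $\beta_N(u(s))\leq b(s)+\beta_N(u^*)\lesssim1$. The part of the
integral over $[0,T_1]$ is $O((1+N(t-T_1))^{1-\alpha})$. For the rest,
write $k_N(t-s)=\int_{t-s}^\infty|k_N'(h)|\,dh$ to get
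\begin{align*}
\int_{T_1}^tk_N(t-s)b(s)^2\,ds
&=\int_0^\infty|k_N'(h)|\int_{\max(T_1,t-h)}^tb(s)^2\,ds\,dh\\
&\leq\cM(t)\int_0^\infty h|k_N'(h)|\,dh=\frac{\cM(t)}{\alpha-1}.
\end{align*}
Since $[u^*]_N\leq\beta_N(u^*)$, we conclude that for every $N$
\begin{equation}\label{three}
[u(t)-u^*]_N\leq C_0\cM(t)+[v(t)]_N+C\beta_N(u^*)
+C\big(1+N(t-T_1)\big)^{1-\alpha}.
\end{equation}

Suppose that $T=\infty$. Then $u^*=0$, and $\|v(t)\|_X\to0$ as
$t\to\infty$. The latter follows from the dispersive estimate for data
with Fourier transforms in $C_c^\infty$, and from density and
\eqref{bern} in general. So the last three terms of \eqref{three} tend
to zero uniformly in $N$.

Suppose that $T<\infty$. By \eqref{bern} we have
$[v(t)]_N\lesssim\|(P_Nu_0,P_Nu_1)\|_{\cH}$, which tends to zero as
$N\to\infty$. So the last three terms of \eqref{three} tend to zero as
$t\to T$, uniformly for $N\geq(T-t)^{-1/2}$. For the remaining $N$,
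\eqref{low} gives $[u(t)-u^*]_N\lesssim(T-t)^{1/2}$.
\end{proof}

The next proof is the rising sun argument.

\begin{proposition}\label{decay}
We have $b(t)\to0$ as $t\to T$.
\end{proposition}

\begin{proof}
Fix $0<\delta<(C_0+1)^{-2}$, and let
\[
G(t)=\int_0^t\big(b(s)^2-\delta\big)ds.
\]
By Proposition \ref{average}, there is $T_1\in[0,T)$ such that
\begin{equation}\label{nomin}
G(s)>\lim_{t\to T}G(t)\qquad\text{for all }s\in[T_1,T).
\end{equation}
Indeed, the limit is $-\infty$ if $T=\infty$, while if $T<\infty$ we
have $\int_s^Tb^2<\delta(T-s)$ for all $s$ close to $T$. Apply Lemma
\ref{maximal} with this $T_1$, and choose $T_2\in(T_1,T)$ such that
$b\leq C_0\cM+\delta$ on $[T_2,T)$.

Call $t\in[T_2,T)$ a \emph{record} if $G(t)=\min_{[T_1,t]}G$. This
condition says exactly that $\cM(t)\leq\delta$. Therefore
\begin{equation}\label{record}
b(t)^2\leq(C_0+1)^2\delta^2<\delta\qquad\text{at every record }t.
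\end{equation}
A record exists: by \eqref{nomin} there is $t'\in(T_2,T)$ with
$G(t')<\min_{[T_1,T_2]}G$, and any point $t_0$ that minimizes $G$ on
$[T_1,t']$ is a record.

We claim that $b^2<\delta$ on $[t_0,T)$. If not, then by
\eqref{record} and continuity there is a first time $t_1>t_0$ with
$b(t_1)^2=\delta$. The function $G$ decreases on $[t_0,t_1]$, so $t_1$
is also a record. This contradicts \eqref{record}. Since $\delta$ can
be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local} and time reversal, it suffices to show that
$u\in L^3([0,T);L^r)$. Let $0<\epsilon\leq1$. Choose
$g\in C_c^\infty(\R^d)$ with $\|u^*-g\|_X\leq\epsilon/2$, taking $g=0$
if $T=\infty$. By Proposition \ref{decay}, there is $t_0<T$ such that
\[
\sup_{t_0\leq t<T}\|u(t)-g\|_X\leq\epsilon
\qquad\text{and}\qquad
\int_{t_0}^T\big(\|g\|_r^3+\|g\|_Y^2\big)dt\leq1.
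\]
For $t_0\leq t<T$ put $S(t)=\int_{t_0}^t\|u(s)\|_r^3\,ds$. By
\eqref{str} and \eqref{cubic},
\[
\|u\|_{L^2([t_0,t];Y)}\lesssim1+S(t).
\]
By \eqref{interp} applied to $u(s)-g$,
\[
\|u(s)\|_r^3\lesssim\|g\|_r^3+\epsilon\big(\|g\|_Y^2+\|u(s)\|_Y^2\big).
\]
Integrating over $[t_0,t]$, we obtain
\[
S(t)\leq C_1\big(1+\epsilon S(t)^2\big),
\]
where $C_1\geq1$ depends only on $E$ and $d$. Take
$\epsilon=1/(8C_1^2)$. Then $S$ cannot take the value $2C_1$. As $S$ is
continuous and $S(t_0)=0$, we have $S<2C_1$ on $[t_0,T)$. Hence
$u\in L^3([0,T);L^r)$, and the theorem is proved.
\end{proof}

\end{document}
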